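\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{formula}[theorem]{Curvature formula}
\newtheorem{question}[theorem]{Open question}
\setlist[enumerate]{label=\textup{(\alph*)},ref=\alph*}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\BB}{\mathbb B}
\newcommand{\SSS}{\mathbb S}
\newcommand{\EE}{\mathbb E}
\newcommand{\cC}{\mathcal C}
\newcommand{\II}{\mathrm{I\!I}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sq}{\mathrm{Sq}}
\newcommand{\ImH}{\operatorname{Im}\HH}

\begin{document}

\title{Clifford multiplication minimizes normal curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the least possible normal curvature of $\SSS^p\times\SSS^q$ in a Euclidean unit ball whenever $\SSS^p$ carries $q$ independent vector fields. We also show that the immersions of Chodosh and Li are not optimal for any $p\ge q\ge2$.
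\end{abstract}

\section{Introduction}

Throughout, $\BB^N$ is the closed unit ball of $\RR^N$ and $\SSS^p$ is the unit sphere of $\RR^{p+1}$. The \emph{normal curvature} of an immersed manifold in a unit tangent direction $u$ is $|\II(u,u)|$, where $\II$ is the second fundamental form. For a closed manifold $M$, we write $\cC(M)$ for the infimum of the maximal normal curvature over all smooth immersions $M\looparrowright\BB^N$ and all $N$.

Michael Gromov posed the problem of finding this number for products of spheres \cite[\S1]{gromov}. For tori, his examples are optimal by a theorem of Anton Petrunin \cite{tori}; in particular, $\cC(\SSS^1\times\SSS^1)=\sqrt{3/2}$. Otis Chodosh and Chao Li obtained the same value for $\SSS^p\times\SSS^1$ \cite[Theorem~1]{CL}. For $p\ge q\ge2$, the known estimates were
\begin{equation}\label{eq:old}
\sqrt{\tfrac43}\le \cC(\SSS^p\times\SSS^q)\le\sqrt{\tfrac{2q+1}{q+1}};
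\end{equation}
see \cite{veronese} and \cite[Theorem~5 and Proposition~8]{CL}. Chodosh and Li asked whether their upper bound $\sqrt{5/3}$ for $\SSS^2\times\SSS^2$ is optimal \cite[\S1.4]{CL}.

We answer this question in the negative, and we solve Gromov's problem for infinitely many $p$ for each $q$.

\begin{theorem}\label{thm:main}
Suppose $\SSS^p$ admits $q\ge2$ pointwise linearly independent vector fields. Then
\[\cC(\SSS^p\times\SSS^q)=\sqrt{\tfrac32},\]
and this value is attained by an embedding in $\BB^{2p+q+3}$.
\end{theorem}

For example, the theorem applies to $\SSS^3\times\SSS^2$, $\SSS^3\times\SSS^3$, and $\SSS^7\times\SSS^7$.

A more detailed statement needs two definitions. An \emph{orthogonal multiplication} is a bilinear map $\RR^{p+1}\times\RR^{q+1}\to\RR^k$, written $(x,y)\mapsto xy$, such that $|xy|=|x||y|$. The \emph{Radon--Hurwitz number} of $m=2^{4i+j}\cdot(\text{odd})$, where $0\le j\le3$, is $\rho(m)=8i+2^j$. An orthogonal multiplication with $k=p+1$, also called a \emph{Clifford multiplication}, exists if and only if $q<\rho(p+1)$ \cite{radon}. By Adams' theorem \cite{adams}, this inequality is equivalent to the assumption on vector fields in \ref{thm:main}.

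\begin{theorem}\label{thm}
Let $M=\SSS^p\times\SSS^q$, where $p\ge q\ge2$.
\begin{enumerate}
\item\label{clifford} If $q<\rho(p+1)$, then the embedding $(x,y)\mapsto\tfrac1{\sqrt3}(x,y,xy)$ given by a Clifford multiplication has normal curvatures at most $\sqrt{3/2}$.
\item\label{product} Among the immersions of $M$ in unit balls that induce a product of round metrics, the least maximal normal curvature is $\sqrt{5/3}$.
\item\label{two} If $q=2$, then $\cC(M)<\sqrt{5/3}$.
\item\label{lower} Every immersion $M\looparrowright\BB^N$ has normal curvature at least $\sqrt{3/2}$ in some direction.
\end{enumerate}
\end{theorem}

Parts (\ref{clifford}) and (\ref{lower}) give \ref{thm:main}. Parts (\ref{product}) and (\ref{two}) show that the upper bound in \eqref{eq:old} is never sharp for $q\ge2$. For $p=q=1$, the map in (\ref{clifford}) is Gromov's optimal torus; for $p=q=3$, it induces the homogeneous nearly K\"ahler metric.

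Part (\ref{product}) uses Petrunin's averaged Gauss formula \cite{tori}. It leads to the moment problem that Chodosh and Li wrote down for their tensor-product immersions \cite[\S3.2]{CL}, and the minimizer that we find belongs to their family. In (\ref{lower}), as in \cite[\S4]{tori}, the bow lemma turns the curvature bound into a condition that the topology forbids.

The earlier proofs at the threshold $\sqrt{3/2}$ use a conformal metric of positive curvature; see \cite{tori,CL} and the classification in dimension three by Tsz-Kiu Aaron Chow and Jingbo Wan \cite{CW}. No obstruction of this kind is available for our products, and we use an argument of Borsuk--Ulam type instead. The idea of cutting the manifold by the bisector of two distant points comes from \cite{veronese}.

If $q\ge\rho(p+1)$ and $p\ge q\ge2$, then we do not determine $\cC(\SSS^p\times\SSS^q)$; we only confine it to the interval $[\sqrt{3/2},\sqrt{5/3}]$.

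\begin{question}
Is it true that $\cC(\SSS^p\times\SSS^q)>\sqrt{3/2}$ in these remaining cases? What is the value for $\SSS^2\times\SSS^2$?
\end{question}

\section{Curvature formula}

Every tangent direction of $M=\SSS^p\times\SSS^q$ at $(x,y)$ is the initial direction of a curve
\begin{equation}\label{eq:c}
c(t)=\bigl(\cos(at)\,x+\sin(at)\,v,\ \cos(bt)\,y+\sin(bt)\,w\bigr),
\end{equation}
where $v\perp x$ and $w\perp y$ are unit vectors and $a^2+b^2=1$. Primes will denote derivatives along $c$ at $t=0$. For an immersion $f$, the vector $\II(c',c')$ is the normal part of $f''$, and the normal curvature is $|\II(c',c')|/|f'|^2$.

Choose an orthogonal multiplication and positive numbers $\nu,\mu$ with $2\nu+\mu=1$. The map
\[f(x,y)=\bigl(\sqrt\nu\,x,\ \sqrt\nu\,y,\ \sqrt\mu\,xy\bigr)\]
embeds $M$ in a unit sphere. Set $G=\nu+\mu$. Project $vw$ orthogonally to the subspaces $\RR^{p+1}y$ and $x\RR^{q+1}$, and let $\ell$ be the larger of the two lengths.

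\begin{formula}\label{formula}
For the embedding $f$, we have
\[|\II(c',c')|^2-\tfrac1G|f'|^4\le a^2b^2\bigl(4\mu-2\nu-\tfrac{4\mu^2}{G}\ell^2\bigr).\]
\end{formula}

\begin{proof}
Set $z=xy$ and $\tau=\langle vy,xw\rangle$. Polarizing $|xy|^2=|x|^2|y|^2$, we get $\langle xy,vw\rangle=-\tau$; the other inner products of distinct vectors among $xy$, $vy$, $xw$, $vw$ vanish. Since $z'=a\,vy+b\,xw$ and $z''=-xy+2ab\,vw$,
\begin{equation}\label{eq:z}
|z'|^2=1+2\tau ab,\qquad \langle z',z''\rangle=0,\qquad |z''|^2=1+4\tau ab+4a^2b^2.
\end{equation}
Hence $|f'|^2=G+2\mu\tau ab$ and $|f''|^2=G+4\mu\tau ab+(4\mu-2\nu)a^2b^2$. Therefore
\begin{equation}\label{eq:exact}
|f''|^2-\tfrac1G|f'|^4=a^2b^2\bigl(4\mu-2\nu-\tfrac{4\mu^2}{G}\tau^2\bigr).
\end{equation}

By symmetry, we may assume that $\ell$ is the length of the projection to $\RR^{p+1}y$. The map $e\mapsto ey$ is isometric, so there is a unit vector $e\perp x$ such that $\langle vw,ey\rangle^2=\ell^2-\tau^2$. The tangent vector $(\sqrt\nu\,e,0,\sqrt\mu\,ey)$ has squared length $G$, and its inner product with $f''$ is $2\mu ab\langle vw,ey\rangle$. So the tangential part of $f''$ has squared length at least $\tfrac{4\mu^2}{G}a^2b^2(\ell^2-\tau^2)$. Subtract this from \eqref{eq:exact}.
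\end{proof}

\section{Special cases}

\begin{proof}[Proof of \ref{thm}\ref{clifford}]
For a Clifford multiplication, $\RR^{p+1}y$ is the whole target space, so $\ell=1$. For $\nu=\mu=\tfrac13$ we have $G=\tfrac23$, and the right-hand side in \ref{formula} vanishes.
\end{proof}

For $\nu=\tfrac25$, $\mu=\tfrac15$, and \emph{any} orthogonal multiplication, \ref{formula} reads
\begin{equation}\label{eq:53}
|\II(c',c')|^2-\tfrac53|f'|^4\le-\tfrac4{15}a^2b^2\ell^2.
\end{equation}

\begin{proof}[Proof of \ref{thm}\ref{product}]
Take $xy=x\otimes y$ in \eqref{eq:53}. Then $\tau=0$, so the induced metric is a product of round metrics, and the normal curvatures are at most $\sqrt{5/3}$.

Now suppose that $f\colon M\looparrowright\BB^N$ induces the metric $G_1g_1+G_2g_2$, where $g_i$ are the unit round metrics, and that its squared normal curvatures are at most $s<\tfrac53$.

Let $\Delta_i$ be the Laplacian of $g_i$. Write $f=\sum f_{jk}$, where $f_{jk}$ is a spherical harmonic of degree $j$ in $x$ and of degree $k$ in $y$. The mean values of $|f_{jk}|^2$ add up to at most $1$. Placing the missing mass at $(0,0)$, we get a probability distribution on the pairs $(j,k)$. The random variables
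\[X_1=\tfrac{j(j+p-1)}{p},\qquad X_2=\tfrac{k(k+q-1)}{q}\]
are the eigenvalues of $-\Delta_1/p$ and $-\Delta_2/q$. Integration by parts gives $\EE X_i=G_i$.

Petrunin's Gauss formula \cite[2.1]{tori} says that an $m$-dimensional submanifold of a Euclidean space has scalar curvature
\[\mathrm{Sc}=\tfrac32|H|^2-\tfrac{m(m+2)}2\,\overline{K^2},\]
where $H$ is the trace of $\II$ and $\overline{K^2}$ is the average squared normal curvature at the point. Apply it to the spheres $\SSS^p\times\{y\}$, for which $\mathrm{Sc}=p(p-1)/G_1$ and $H=\Delta_1f/G_1$. We find that the average of $|\II(v,v)|^2$ over $x$, $y$, and $v$ is
\[\Lambda_1=\EE\bigl[X_1+\tfrac{3p}{p+2}X_1(X_1-1)\bigr].\]
The average $\Lambda_2$ of $|\II(w,w)|^2$ is given by the analogous formula. Since $p\ge2$ and $X_1\in\{0,1\}\cup[2+\tfrac2p,\infty)$, and likewise for $X_2$, we get
\begin{equation}\label{eq:Lambda}
\Lambda_i\ge\tfrac32\EE X_i^2-\tfrac12G_i,
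\qquad
\Lambda_i\ge G_i+\tfrac92\EE(X_i-1)_+.
\end{equation}
The plane spanned by $v$ and $w$ has zero curvature, so $|\II(v,w)|^2=\langle\II(v,v),\II(w,w)\rangle$. The average of this quantity is $\EE[X_1X_2]$. Averaging the curvature bound, we obtain
\begin{equation}\label{eq:moment}
a^4\Lambda_1+6a^2b^2\,\EE[X_1X_2]+b^4\Lambda_2\le s\,(a^2G_1+b^2G_2)^2
\end{equation}
for all real $a$ and $b$. In particular, $G_i\le\Lambda_i\le sG_i^2$, so $G_i>\tfrac35$. From here on the two indices play the same role, and we assume $G_1\le G_2$.

Set $S=G_1+G_2$. For the values that $X_i$ can take,
\[X_1X_2\ge X_1+X_2-1-(X_1-1)_+-(X_2-1)_+.\]
Combining this with \eqref{eq:Lambda} and with \eqref{eq:moment} for $a=b=1$, we get
\[\tfrac{22}3S-6\le sS^2+\tfrac13(\Lambda_1+\Lambda_2)<\tfrac53S^2+\tfrac59\bigl(\tfrac9{25}+(S-\tfrac35)^2\bigr).\]
That is, $(S-\tfrac65)(S-\tfrac{12}5)>0$. Hence $S>\tfrac{12}5$.

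Further, set $Y_i=X_i/G_i$ and $\sigma_i=\Lambda_i/G_i^2\le s$. By \eqref{eq:Lambda} and \eqref{eq:moment},
\[\EE Y_i^2\le\tfrac23\sigma_i+\tfrac1{3G_i},\qquad 6\,\EE[Y_1Y_2]\le4s-\sigma_1-\sigma_2.\]
Since $\EE Y_i=1$,
\[25\le\EE(2Y_1+3Y_2)^2\le\tfrac23\sigma_1+4\sigma_2+8s+\tfrac4{3G_1}+\tfrac3{G_2}.\]
It follows that $\tfrac4{G_1}+\tfrac9{G_2}>\tfrac{35}3$. The left-hand side is convex and decreasing in each variable. So on the region $\tfrac35\le G_1\le G_2$, $S\ge\tfrac{12}5$ it is maximal at one of the vertices $(\tfrac35,\tfrac95)$ and $(\tfrac65,\tfrac65)$. Its values there are $\tfrac{35}3$ and $\tfrac{65}6$, a contradiction.
\end{proof}

For the next proof, we choose a multiplication for which \eqref{eq:53} is strict in most directions. Then we let the weights depend on the point to remove the remaining directions.

\begin{proof}[Proof of \ref{thm}\ref{two}]
If $4$ divides $p+1$, then (\ref{clifford}) applies. Otherwise, identify $\RR^{p+1}$ with $V=\HH^k\oplus W\subset\HH^{k+1}$, where $W$ is $\RR$, $\CC$, or $\ImH$. Identify $\RR^3$ with $\ImH$, and let $xy\in\HH^{k+1}$ be the quaternionic product. Denote by $x_0\in W$ the last coordinate of $x$.

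For a smooth function $\gamma$ on $M$ and small $\eps$, consider the embedding
\[f_\eps(x,y)=\Bigl(\sqrt{\tfrac25-\eps\gamma}\;x,\ \sqrt{\tfrac25-\eps\gamma}\;y,\ \sqrt{\tfrac15+2\eps\gamma}\;xy\Bigr)\]
in the unit sphere. Set $F_\eps=|\II_\eps(c',c')|^2-\tfrac53|f'_\eps|^4$; it is a smooth function of $\eps$ and of the data in \eqref{eq:c}, which form a compact set. By \eqref{eq:53}, $F_0\le0$. Thus it suffices to find $\gamma$ such that $\dot F=\partial_\eps F_\eps|_{\eps=0}$ is negative at all zeros of $F_0$.

At such a zero, $ab=0$ or $\ell=0$; in particular, $\tau ab=0$. By \eqref{eq:exact}, the tangential part of $f_0''$ vanishes there, so $\dot F$ equals the variation of $|f_\eps''|^2-\tfrac53|f_\eps'|^4$.

Each of the three unit vectors $e=x,\,y,\,xy$ satisfies $\langle e',e''\rangle=0$ and $\langle e,e''\rangle=-|e'|^2$. So, adding $\eps\phi$ to the weight of $e$ contributes $\phi|e'|^2$ to the variation of $|f_\eps'|^2$, and $\phi|e''|^2-\phi''|e'|^2$ to the variation of $|f_\eps''|^2$. By \eqref{eq:z}, these two variations are $\gamma$ and $(1+10a^2b^2)\gamma-\gamma''$. Since $|f_0'|^2=\tfrac35$,
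\begin{equation}\label{eq:dotF}
\dot F=10a^2b^2\gamma-(\gamma''+\gamma).
\end{equation}

Let us see when $\ell=0$. Set $\eta=wy$; then $y,w,\eta$ is an orthonormal basis of $\ImH$. The condition $vw\perp Vy$ means that $v\eta\perp V$, so $v\in W$ and $v\eta\perp W$. The condition $vw\perp x\cdot\ImH$ then means that $x_0$ is a real multiple of $vw$. There are two cases.
\begin{itemize}
\item $W=\RR$ or $\CC$. Then $x_0=0$, or else $w=\pm i$ and $\langle y,i\rangle=0$. In this case, consider the two maps $A=x_0$ and $A=\langle y,i\rangle$.
\item $W=\ImH$. Then $v=\pm\eta$, and $x_0$ is proportional to $y$. In this case, consider the single map $A=x_0\times y$. The two terms of $A'=a\,v\times y+b\,x_0\times w$ are orthogonal, so $|A'|\ge|a|$.
\end{itemize}
In both cases, $\ell=0$ implies that $A=0$ and $|A'|^2\ge a^2b^2$ for one of the maps $A$.

Let $\gamma$ be the sum of the functions $h=\sqrt{\delta^2+|A|^2}$ over these maps, with $\delta=\tfrac1{30}$; note that $\gamma<3$. Since $|h'|\le|A'|$, we have $hh''\ge\langle A,A''\rangle$. So $h''+h>0$ whenever $A''=-\theta A$ with $0\le\theta\le1$. This always holds in the first case, and it holds for $ab=0$ in the second. Further, $h''=|A'|^2/\delta$ whenever $A=0$.

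Therefore $\gamma''+\gamma>30a^2b^2$ at every zero of $F_0$. By \eqref{eq:dotF}, $\dot F<0$ there.
\end{proof}

\section{Main case}

It remains to prove \ref{thm}\ref{lower}. Assume the contrary: $M$ is immersed in $\BB^N$ with normal curvatures at most $1/R$, where $\sqrt{2/3}<R<1$. Scaling up if necessary, we may assume that $|o|=1$ for some point $o\in M$. We write $|x-y|$ for the distance between the images of $x,y\in M$, and $d(x,y)$ for the intrinsic distance.

Set $n=p+q$ and $D=\sqrt{8/3}$; so $D$ is the edge of a regular tetrahedron inscribed in the unit sphere.

\begin{lemma}\label{lem:bow}
There is a positive number $r<\pi$, less than the injectivity radius of $M$, such that $d(x,y)=r$ implies $|x-y|>D$. Further, the preimage in $M$ of any open ball of radius less than $R$ has contractible components.
\end{lemma}

\begin{proof}
The sectional curvatures of $M$ are at most $1/R^2$, and by Fenchel's theorem its closed geodesics have length at least $2\pi R$. By Klingenberg's lemma, the injectivity radius is at least $\pi R$. By the bow lemma \cite{schur}, the ends of a geodesic of length $r<\pi R$ lie at Euclidean distance at least $2R\sin\tfrac r{2R}$. This exceeds $D$ if $r$ is close to $\pi R$.

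On the preimage of the ball, the squared distance to its center has positive definite Hessian. So all its critical points there are nondegenerate minima, and the second statement follows from Morse theory.
\end{proof}

Let $P$ be the unit tangent bundle of $M$. For $u\in P$, denote by $u^0$ its foot point, and set $u^\pm=\exp(\pm\tfrac r2u)$; so $|u^+-u^-|>D$. For $Y\subset M$, set
\[P_Y=\{u\in P: u^+,u^-\in Y\}.\]
A bar will denote the quotient by the involution $\iota\colon u\mapsto-u$.

We use \v Cech cohomology with coefficients in $\ZZ_2$. Let $\omega\in H^1(\bar P)$ be the class of the covering $P\to\bar P$; since $M$ is simply connected, it generates $H^1(\bar P)$. Let $\alpha\in H^p(M)$ and $\beta\in H^q(M)$ be the classes that come from the two spheres. Classes on $M$ are pulled back to $P$ and $\bar P$ by $u\mapsto u^0$.

\begin{lemma}\label{lem:pairs}
Let $Y\subset M$ be compact and $\xi\in H^k(M)$, $k\ge1$. If $\omega^{k-1}\xi$ vanishes on $\bar P_Y$, then $\xi$ vanishes on $Y$.
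\end{lemma}

\begin{proof}
The class $\omega^{k-1}\xi$ vanishes on an open neighborhood $O$ of $\bar P_Y$. Choose a compact neighborhood $Y'$ of $Y$ such that $\bar P_{Y'}\subset O$. Suppose $\xi$ does not vanish on $Y$. By Thom's theorem \cite{thom}, there is a closed $k$-manifold $A$ and a smooth map $g\colon A\to Y'$ such that $\langle g^*\xi,[A]\rangle=1$.

The unordered pairs $\{s,t\}$ of distinct points in $A$ form the interior of a compact manifold whose boundary is the projectivized tangent bundle $\mathbb PTA$. The function $d(g(s),g(t))$ extends by zero to this boundary. Choose its regular value $r'<r$ close to $r$. The sublevel set is a cobordism between $\mathbb PTA$ and the level set $B$.

On this cobordism, let $\omega$ be the class of the covering by ordered pairs, and pull back $\xi$ by the map that sends $\{s,t\}$ to the midpoint of $[g(s)g(t)]$. The class $\omega^{k-1}\xi$ takes the value $1$ on $\mathbb PTA$, and therefore on $B$. On the other hand, the direction of $[g(s)g(t)]$ at its midpoint defines a map $B\to\bar P$ that respects both classes. If $r'$ is close to $r$, then its image lies in $O$, a contradiction.
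\end{proof}

Consider the sets
\begin{align*}
C&=\{x\in M:|x-o|\ge D\},\\
K_u&=\{x\in M:|x-u^+|^2+|x-u^-|^2+4(1-|x|^2)>2D^2\}.
\end{align*}

\begin{lemma}\label{lem:caps}
For any $u\in P$, the following holds.
\begin{enumerate}
\item\label{cap:disc} The components of $K_u$ are contractible.
\item\label{cap:rim} If $d(x,u^+)=d(x,u^-)=r$, then $x\in K_u$.
\item\label{cap:near} If $|o-u^+|\le D$ and $|o-u^-|\le D$, then $o\notin K_u$.
\item\label{cap:far} If $u\in P_C$, then $K_u\cap C=\varnothing$.
\end{enumerate}
\end{lemma}

\begin{proof}
Set $m=\tfrac12(u^++u^-)$ and $h=\tfrac12|u^+-u^-|$. The inequality that defines $K_u$ can be rewritten as
\[|x+m|^2<2|m|^2+h^2-\tfrac23.\]
Since $|m|^2+h^2\le1$ and $h^2>\tfrac23$, the right-hand side is less than $\tfrac23$. So $K_u$ is the preimage of a (possibly empty) open ball of radius less than $\tfrac D2<R$. Now (\ref{cap:disc}) and (\ref{cap:rim}) follow from \ref{lem:bow}, and (\ref{cap:near}) holds since $|o|=1$. If $u\in P_C$, then $o$ satisfies the nonstrict version of the inequality. Hence $|x-o|<D$ for any $x\in K_u$, which proves (\ref{cap:far}).
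\end{proof}

Our argument will take place in the compact space
\[X=\{(u,x)\in P\times M:x\notin K_u\}\]
with the involution $\iota(u,x)=(-u,x)$. By \ref{lem:caps}\ref{cap:disc} and Poincar\'e duality, the compactly supported cohomology of each $K_u$ vanishes in degrees below $n$. By the Leray spectral sequence of the projection to $P$, the same holds for the complement of $X$ in $P\times M$; likewise for the quotients. Together with the Gysin sequence of $P\to M$, this gives
\begin{equation}\label{eq:iso}
H^k(X)=H^k(M\times M),\qquad H^k(\bar X)=H^k(\bar P\times M)\qquad\text{for }k\le n-2.
\end{equation}

The next lemma says that the bisector
\[Z=\{(u,x)\in X:d(x,u^+)=d(x,u^-)\le r\}\]
divides $X$ into two parts exchanged by $\iota$.

\begin{lemma}\label{lem:sides}
There is a continuous function $\chi\colon X\to\RR$ with zero set $Z$ such that $\chi\circ\iota=-\chi$.
\end{lemma}

\begin{proof}
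Odd functions on $X$ are sections of the line bundle $L$ over $\bar X$ with class $\omega$. One of them is
\[\psi(u,x)=\min\{d(x,u^+),r\}-\min\{d(x,u^-),r\}.\]
Its zero set is $Z\cup Z'$, where $Z'\subset X$ is given by $d(x,u^\pm)\ge r$. By \ref{lem:caps}\ref{cap:rim}, the closed sets $Z$ and $Z'$ are disjoint.

Glue $L$ over $\bar X\setminus\bar Z'$ to the trivial bundle over $\bar X\setminus\bar Z$ by identifying $\psi$ with $1$ on the overlap. We get a line bundle $L'$ with a section whose zero set is $\bar Z$. By \eqref{eq:iso}, $H^1(\bar X)=\{0,\omega\}$; so it remains to show that $L'$ is nontrivial.

If $u^0=o$, then $|o-u^\pm|\le\tfrac r2<D$. By \ref{lem:caps}\ref{cap:near}, $(u,o)\in Z$. These pairs form a copy of $\RR\mathrm P^{n-1}$ in $\bar Z$, over which $L'=L$ is nontrivial.
\end{proof}

For $\xi\in H^k(M)$, set $\hat\xi=\xi\otimes1+1\otimes\xi\in H^k(\bar P\times M)$. We keep this notation for the induced classes on $\bar X$ and $X$.

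\begin{lemma}\label{lem:relations}
We have $\hat\alpha\hat\beta=0$ on $X$, and $\omega^q\hat\beta=0$ on $\bar X$.
\end{lemma}

\begin{proof}
Set $X_\pm=\{\pm\chi\ge0\}$, and let $\xi$ be $\alpha$ or $\beta$; its degree is at most $n-2$. On $Z=X_+\cap X_-$, the maps $(u,x)\mapsto x$ and $(u,x)\mapsto u^0$ are homotopic: move along minimizing geodesics from $x$ to $u^+$ and then to $u^0$. Hence $\hat\xi$ vanishes on $Z$.

By the Mayer--Vietoris sequence, there is a class $\zeta$ on $X$ that restricts to $\hat\xi$ on $X_+$ and to zero on $X_-$. By \eqref{eq:iso}, $\zeta$ comes from $M\times M$, so it is $\iota$-invariant. Since $\iota$ exchanges $X_+$ and $X_-$, the class $\zeta$ vanishes on $X_+$ as well. Thus $\hat\xi$ vanishes on $X_+$, and by symmetry on $X_-$. The first relation follows.

Let $E=K(\ZZ_2,q)$. Represent $\hat\beta$ by a map $\bar X\to E$, and let $g_0\colon X\to E$ be its lift. By the above, there is a homotopy $g_t$ such that $g_1$ sends $X_+$ to the base point. The maps
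\[(g_t,\ g_t\circ\iota)\colon X\to E\times E\]
are equivariant with respect to the exchange of the factors. For $t=0$ the image lies in the diagonal, and for $t=1$ it lies in $E\vee E$.

The external Steenrod square of the fundamental class $e\in H^q(E)$ is a $\ZZ_2$-equivariant class on $E\times E$ that vanishes on $E\vee E$ and restricts to $\sum_i\omega^{q-i}\Sq^ie$ on the diagonal \cite[\S4.L]{hatcher}. Therefore $\sum_i\omega^{q-i}\Sq^i\hat\beta=0$ on $\bar X$. Since $\beta$ comes from a sphere, only the term with $i=0$ remains.
\end{proof}

\begin{proof}[Proof of \ref{thm}\ref{lower}]
First let us show that $\alpha$ and $\beta$ stay linearly independent on $C$. Consider the compact sets
\[B=\{x:d(x,o)\le r\},\qquad Y=\{x:d(x,o)\ge r,\ |x-o|\le D\}.\]
By \ref{lem:bow}, they are disjoint, and $B$ is contractible. If $u\in P_Y$, then $(u,o)\in X\setminus Z$ by \ref{lem:caps}\ref{cap:near}. So $u\mapsto\chi(u,o)$ is an odd function on $P_Y$ without zeros, and $\omega=0$ on $\bar P_Y$. Since $p,q\ge2$, Lemma~\ref{lem:pairs} implies that $\alpha$ and $\beta$ vanish on $Y$, and hence on $B\cup Y$.

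Note that $M=B\cup Y\cup C$. So, if a linear combination of $\alpha$ and $\beta$ vanishes on $C$, then its products with both $\alpha$ and $\beta$ vanish on $M$. Such a combination is trivial, and the independence follows.

By \ref{lem:caps}\ref{cap:far}, $P_C\times C\subset X$. Restricting the relations in \ref{lem:relations}, we get
\begin{align*}
\alpha\beta\otimes1+\alpha\otimes\beta+\beta\otimes\alpha+1\otimes\alpha\beta&=0
&&\text{in } H^*(P_C)\otimes H^*(C),\\
\omega^q\beta\otimes1+\omega^q\otimes\beta&=0
&&\text{in } H^*(\bar P_C)\otimes H^*(C).
\end{align*}
Since $\alpha$ and $\beta$ are independent on $C$, the first relation gives $\beta=0$ on $P_C$, and the second gives $\omega^q=0$ on $\bar P_C$.

By the Gysin sequence of the covering $P_C\to\bar P_C$, the class $\beta$ on $\bar P_C$ is divisible by $\omega$. Therefore $\omega^{q-1}\beta=0$ on $\bar P_C$. By \ref{lem:pairs}, $\beta$ vanishes on $C$, a contradiction.
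\end{proof}

\begin{thebibliography}{99}

\bibitem{adams} J. F. Adams, \emph{Vector fields on spheres}, Ann. of Math. 75 (1962), 603--632.

\bibitem{CL} O. Chodosh and C. Li, \emph{Immersions with small normal curvature}, arXiv:2602.15728.

\bibitem{CW} T.-K. A. Chow and J. Wan, \emph{Small normal curvature and three-manifold topology}, arXiv:2608.18002.

\bibitem{gromov} M. Gromov, \emph{Curvature, Kolmogorov diameter, Hilbert rational designs and overtwisted immersions}, arXiv:2210.13256.

\bibitem{hatcher} A. Hatcher, \emph{Algebraic topology}, Cambridge University Press, 2002.

\bibitem{tori} A. Petrunin, \emph{Gromov's tori are optimal}, Geom. Funct. Anal. 34 (2024), 202--208.

\bibitem{veronese} A. Petrunin, \emph{Veronese minimizes normal curvatures}, arXiv:2408.05909.

\bibitem{radon} J. Radon, \emph{Lineare Scharen orthogonaler Matrizen}, Abh. Math. Sem. Univ. Hamburg 1 (1922), 1--14.

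\bibitem{schur} A. Schur, \emph{\"Uber die Schwarzsche Extremaleigenschaft des Kreises unter den Kurven konstanter Kr\"ummung}, Math. Ann. 83 (1921), 143--148.

\bibitem{thom} R. Thom, \emph{Quelques propri\'et\'es globales des vari\'et\'es diff\'erentiables}, Comment. Math. Helv. 28 (1954), 17--86.

\end{thebibliography}

\end{document}
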